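\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\CH}{{\rm CH}}
\newcommand{\htt}{{\rm ht}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\Spec}{{\rm Spec}\,}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}

\title{Positive polynomials in arithmetic Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomials in the arithmetic Chern classes are non-negative,
up to a fixed rescaling of the metric, on all quotients of trivial hermitian bundles.
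On arithmetic surfaces, we solve the same problem for all nef hermitian bundles,
without rescaling.
\end{abstract}

\begin{flushleft}
{\bf Mathematics Subject Classification 2020}: 14G40, 14C17, 14M15
\end{flushleft}

\parindent=0pt
\parskip=4pt

\section{Introduction}

A theorem of Fulton and Lazarsfeld \cite{FL}, which answers a question of Griffiths
\cite{Gr}, describes the linear inequalities satisfied by the Chern numbers of positive
vector bundles. Let $E$ be a nef vector bundle on a projective variety $X$ of dimension
$d$ over a field. For every partition $\lambda$ of $d$, the Schur class
$$
s_\lambda(E)=\det\big(c_{\lambda_i-i+j}(E)\big)
$$
has non-negative degree (see also \cite{DPS}). Conversely, a polynomial in the Chern
classes which is non-negative on all globally generated bundles is a non-negative
combination of the $s_\lambda$. The first cases were found by Kleiman \cite{Kl}, who
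showed that $0\leqslant c_2\leqslant c_1^2$ on a surface, and by Bloch and Gieseker
\cite{BG,Gi}, who treated the monomials in the Chern classes.

Griffiths' question also makes sense in Arakelov geometry. There $X$ is a regular
projective scheme of dimension $d$, flat over $\Z$, and the bundle carries a hermitian
metric. Its arithmetic Chern classes $\wh c_j(\ov E)$ give rise to real Chern numbers.
Let us call $\ov E$ {\it spanned} if it is a quotient of a trivial hermitian bundle,
with the quotient metric. We shall prove the following.

\begin{itemize}
\item Every monomial in the arithmetic Chern classes of spanned bundles has
non-negative degree.
\item A polynomial is bounded below on spanned bundles by a constant multiple of
$\int_{X(\C)}c_1^{d-1}$ if and only if it is Schur positive.
\item A polynomial is non-negative on spanned bundles after a fixed rescaling of the
metric if and only if it is Schur positive and its coefficients satisfy further explicit
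inequalities, which involve harmonic numbers. In rank at least $d-1$, the class
$\wh s_\lambda$ has this property {\it if and only if $\lambda$ has at most two parts}.
\item Every nef hermitian bundle on an arithmetic surface satisfies
$\wh c_2\geqslant0$. Together with $\wh c_1^{\,2}\geqslant 0$, this generates all the
linear inequalities valid for such bundles.
\end{itemize}

The answer is thus different from the classical one. For instance, the universal quotient
bundle of rank two on $\PP^2_\Z$ has third Segre number
$$
\adeg(\wh c_1^{\,3}-2\,\wh c_1\wh c_2)=\tfrac54-\tfrac32=-\tfrac14 ,
$$
and this number does not change when the metric is rescaled. The results are stated in
full in Section~3.

For spanned bundles, we first prove the positivity of monomials by degenerating cycles
under a torus. We then compare the height attached to a Schur class with the height
attached to the top Chern class of a tensor product. The difference depends only on the
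homology class of the cycle, and we compute it on Schubert varieties. On surfaces we use
the arithmetic Bogomolov inequality and the Hodge index theorem.

Let us describe what was known. For line bundles, the positivity of arithmetic
intersection numbers is due to Faltings \cite{Fa2}, Bost, Gillet and Soul\'e \cite{BGS}
and Zhang \cite{Zh}. In \cite[Th.~5.2.3]{BGS} it is shown that a Chern class of the
universal quotient bundle on projective space is non-negative on effective cycles. This
is the closest predecessor of our first result. The arithmetic Chow ring of the
Grassmannian was computed by Maillot \cite{Ma} and Tamvakis \cite{Ta}. We use one of
Tamvakis' formulae, and our formula for the heights of Schubert varieties belongs to the
same circle of ideas. The arithmetic Bogomolov inequality, due to Miyaoka, Moriwaki
\cite{Mo1} and Soul\'e \cite{So}, bounds $\wh c_2$ from below when the generic fibre is
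semistable; see \cite{Ga,Zh2} for recent adelic treatments. Our deduction of
$\wh c_2\geqslant0$ from it is modelled on Miyaoka's argument over a field \cite{Mi}.
For recent work on the geometric and the pointwise forms of Griffiths' question, see
\cite{LS} and \cite{Du}. We know of no earlier determination of a cone of positive
polynomials in the arithmetic setting.

Two questions are not settled here. We prove no positivity result in dimension
$d\geqslant3$ for general nef bundles. We also do not determine the cone of polynomials
which are non-negative on spanned bundles without any rescaling. In particular, we do not
know whether rescaling is needed for partitions with two parts.

Section~2 collects the facts on heights and Schur polynomials that we need. Section~3
contains the statements and Section~4 the proofs.

\section{Heights and Schur polynomials}

By an {\it arithmetic variety} we mean an integral regular scheme which is projective and
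flat over $\Z$. Dimensions are Krull dimensions. A cycle is {\it horizontal} if its
components are flat over $\Z$. We write $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$.

Let $Y$ be an arithmetic variety and $\wh\CH^\cdot(Y)_\Q$ its arithmetic Chow ring
\cite{GS1}. A class $\alpha$ has a curvature form $\omega(\alpha)$. A form $\eta$ defines
a class $a(\eta)$, and $a(\eta)\alpha=a(\eta\wedge\omega(\alpha))$. A hermitian bundle
$\ov E$ of rank $r$ has Chern classes $\wh c_j(\ov E)$, which vanish for $j>r$
\cite{GS2}. Metrics are always smooth and invariant under complex conjugation. We identify
a polynomial $P$ in the Chern classes with a symmetric polynomial in the Chern roots
$x_1,\dots,x_r$, and write $\wh P(\ov E)$ for the corresponding class. The usual formulae
for duals, tensor products and {\it orthogonal} direct sums are valid. Degrees of
polynomials with real coefficients are defined by linearity.

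A class $\alpha\in\wh\CH^d(Y)_\Q$ and a cycle $Z$ of dimension $d$ on $Y$ determine a real
number $\htt_\alpha(Z)$, the height of $Z$. It is bilinear, it equals $\adeg\alpha$ if
$Z=Y$, and it has the following properties \cite[sec.~2.3]{BGS}.

\begin{description}
\item[(ht-1)] For a morphism $f$ of arithmetic varieties,
$\htt_{f^*\alpha}(Z)=\htt_\alpha(f_*Z)$. If $f$ is smooth, then also
$\htt_{f_*\alpha}(Z)=\htt_\alpha(f^*Z)$.
\item[(ht-2)] We have $\htt_{a(\eta)}(Z)=\frac12\int_{Z(\C)}\eta$. If $Z$ lies in the fibre
above a prime $p$, then $\htt_\alpha(Z)$ is $\log p$ times the degree on $Z$ of the
algebraic class underlying $\alpha$.
\item[(ht-3)] Let $W\subseteq Y$ be integral and horizontal of dimension $d+1$. Let $\ov L$
be a hermitian line bundle on $Y$ and $\sigma$ a non-zero rational section of $L|_W$. Then
$$
\htt_\alpha(\dv\sigma)=\htt_{\alpha\,\wh c_1(\ov L)}(W)
+\int_{W(\C)}\log\|\sigma\|\ \omega(\alpha).
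$$
\item[(ht-4)] Let $Z$ and $Z'$ be horizontal cycles of dimensions $d$ and $d'$ on two
arithmetic varieties smooth over $\Z$. Let $\alpha$ and $\alpha'$ be classes whose degrees
add up to $d+d'-1$. Then
$$
\htt_{\alpha\boxtimes\alpha'}(Z\times Z')=
\begin{cases}
\htt_\alpha(Z)\int_{Z'(\C)}\omega(\alpha')&\text{if }\deg\alpha=d,\\[2pt]
\htt_{\alpha'}(Z')\int_{Z(\C)}\omega(\alpha)&\text{if }\deg\alpha=d-1,\\[2pt]
0&\text{otherwise.}
\end{cases}
$$
\end{description}

We turn to symmetric polynomials in $x_1,\dots,x_r$, for which we refer to
\cite[ch.~I]{Mac}. Let $h_j$ be the complete symmetric polynomials and $p_j$ the power
sums. For integers $k_1,\dots,k_r$, put
$$
s(k_1,\dots,k_r)=\det\,(h_{k_i-r+j})_{1\leqslant i,j\leqslant r}.
$$
This is alternating in the $k_i$ and vanishes if some $k_i$ is negative. If all $k_i$ are
non-negative, it equals $\det(x_j^{k_i})/\det(x_j^{r-i})$, and therefore
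\begin{equation}\label{mn}
p_b\cdot s(k_1,\dots,k_r)=\sum_{i=1}^r s(k_1,\dots,k_i+b,\dots,k_r).
\end{equation}

It will be convenient to index Schur polynomials by sets. An {\it $r$-set} is a set
$I=\{k_1>\dots>k_r\}$ of non-negative integers. We put $s_I=s(k_1,\dots,k_r)$. Its degree
$|I|=\sum k_i-r(r-1)/2$ is called the {\it weight} of $I$. If
$\lambda=(\lambda_1\geqslant\dots\geqslant\lambda_b>0)$ is a partition with
$\lambda_1\leqslant r$, then $\det(c_{\lambda_i-i+j})=s_I$ for
\begin{equation}\label{holes}
I=\{0,\dots,r+b-1\}\smallsetminus\{m_1,\dots,m_b\},\qquad m_i=r-\lambda_i+i-1 .
\end{equation}

Suppose that $\ell\in I$, $\ell\geqslant1$ and $\ell-1\notin I$. We write $I_\ell$ for the
set obtained from $I$ by replacing $\ell$ with $\ell-1$, and we call it a
{\it predecessor} of $I$. The operator $\partial=\sum_i\partial/\partial x_i$ kills the
Vandermonde determinant, so that
\begin{equation}\label{der}
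\partial s_I=\sum_\ell \ell\, s_{I_\ell},
\end{equation}
the sum being over the predecessors of $I$. If $n=r+b$, the dual Cauchy identity reads
\begin{equation}\label{cauchy}
\prod_{i=1}^r\prod_{j=1}^b(x_i+y_j)=\sum_I s_I(x)\,s_{I^c}(y).
\end{equation}
Here $I$ runs over the $r$-sets contained in $\{0,\dots,n-1\}$ and $I^c$ is the complement.

Finally, let $G(r,N)$ be the Grassmannian over $\Z$ of rank $r$ quotients of the trivial
hermitian bundle with orthonormal basis $e_0,\dots,e_{N-1}$. It carries the universal
sequence
$$
0\to\ov S\to\ov\OO^N\to\ov Q\to0
$$
with the induced metrics. Let $I\subseteq\{0,\dots,N-1\}$ be an $r$-set. Consider the
quotients in which, for every $m$, the image of $\langle e_m,\dots,e_{N-1}\rangle$ has rank
at most $\#\{i\in I:i\geqslant m\}$. They form the Schubert variety $X_I$, which we give its
reduced structure. It is integral and horizontal, and it contains an open cell
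$\mathbb A_\Z^{|I|}$ which is dense in every fibre. The pair $(X_I,\ov Q)$ does not depend
on $N$. The $X_I(\C)$ form a basis of the homology, dual to the basis $s_I(Q)$ of the
cohomology \cite[sec.~14.7]{Fu}.

A $U(N)$-invariant form on $G(r,N)(\C)$ is closed and is determined by its cohomology
class. In particular, a non-zero Chern form $c_j(\ov Q)$ is the average of the currents of
integration on the translates of a Schubert variety. By \cite[Th.~3]{Ta}, for every
$j\geqslant1$,
\begin{equation}\label{tam}
\wh p_j(\ov S)+\wh p_j(\ov Q)=a\big(jH_{j-1}\,p_{j-1}(\ov Q)\big).
\end{equation}

\section{The statements}

In this section, $X$ is an arithmetic variety of dimension $d\geqslant1$.

\begin{defin}
A hermitian bundle $\ov E$ on $X$ is {\em spanned} if it is isometric to a quotient of some
$\ov\OO_X^N$, endowed with the quotient metric.

It is {\em nef} if its curvature is semipositive in the sense of Griffiths and if the
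following holds. For every morphism $f:C\to X$, where $C$ is the spectrum of the ring of
integers of a number field or a smooth projective curve over a finite field, every quotient
bundle of $f^*\ov E$ has non-negative (arithmetic, resp.\ geometric) degree.
\end{defin}

A spanned bundle is the pull-back of $\ov Q$ under a morphism $X\to G(r,N)$, and it is nef.

\begin{theor}\label{mono}
Let $\ov E_1,\dots,\ov E_m$ be spanned bundles on $X$, not necessarily distinct, and let
$j_1+\dots+j_m=d$. Then
$$
\adeg\big(\wh c_{j_1}(\ov E_1)\cdots\wh c_{j_m}(\ov E_m)\big)\geqslant0 .
$$
\end{theor}

To treat Schur classes, we attach two rational numbers $\gamma(I,K)$ and $\rho(I,K)$ to any
two $r$-sets with $|K|=|I|-1$.

\begin{itemize}
\item If $K=I_\ell$, then
$$
\gamma(I,K)=\frac12\sum_{0\leqslant m<\ell,\ m\notin I}H_{\ell-1-m},
\qquad
\rho(I,K)=\frac12\sum_{j=0}^{\ell-1}H_j .
$$
\item If $I\smallsetminus K=\{m,\ell\}$ and $K\smallsetminus I=\{k',k\}$ with $m<k'<k<\ell$,
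then
$$
\gamma(I,K)=\frac{(-1)^e}2\,\big(H_{k'-m}-H_{k-m}\big),\qquad\rho(I,K)=0 .
$$
Here $e$ is the number of $i\in I$ such that $m<i<k'$ or $k<i<\ell$.
\item In all other cases, $\gamma(I,K)=\rho(I,K)=0$.
\end{itemize}

\begin{theor}\label{ineq}
Let $\ov E$ be a spanned bundle of rank $r$ on $X$ and let $I$ be an $r$-set of weight $d$.
Then
$$
\adeg\wh s_I(\ov E)\geqslant
\sum_{|K|=d-1}\big(\gamma(I,K)-\rho(I,K)\big)\int_{X(\C)}s_K(E).
$$
\end{theor}

For $t\in\R$, let $\ov E(t)$ be the bundle $\ov E$ with its norm multiplied by $e^{-t}$. It is
the tensor product of $\ov E$ with a line bundle whose first Chern class is $a(2t)$. Hence
\begin{equation}\label{twist}
\adeg\wh P(\ov E(t))=\adeg\wh P(\ov E)+t\int_{X(\C)}(\partial P)(E).
\end{equation}

\begin{theor}[positive polynomials]\label{main}
Let $P=\sum_{|I|=d}a_Is_I$ be a real symmetric polynomial in $r$ variables. Let $\ov E$ range
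over the spanned bundles of rank $r$ on all arithmetic varieties $X$ of dimension $d$.
\begin{description}
\item[(i)] There is a constant $C$ such that
$\adeg\wh P(\ov E)\geqslant-C\int_{X(\C)}c_1(E)^{d-1}$ for all $\ov E$ if and only if all the
$a_I$ are non-negative.
\item[(ii)] There is a constant $t$ such that $\adeg\wh P(\ov E(t))\geqslant0$ for all $\ov E$
if and only if all the $a_I$ are non-negative and
$$
\sum_Ia_I\,\gamma(I,K)\geqslant0
$$
for every $r$-set $K$ of weight $d-1$ which is not a predecessor of any $I$ with $a_I\neq0$.
\end{description}
\end{theor}

Put $t_r=\frac12(H_r-1)$, so that $0\leqslant t_r\leqslant\frac12\log r$.

\begin{cor}\label{rows}
Let $\lambda$ be a partition of $d$ with $b$ parts and $\lambda_1\leqslant r$.
\begin{description}
\item[(i)] If $b\leqslant2$, then $\adeg\wh s_\lambda(\ov E(t_r))\geqslant0$ for every spanned
bundle $\ov E$ of rank $r$ on $X$.
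\item[(ii)] Suppose that $b\geqslant3$ and $r\geqslant\lambda_1+\lambda_{b-1}$; the last
condition holds if $r\geqslant d-1$. Then there is a spanned bundle $\ov E$ of rank $r$, on some
arithmetic variety of dimension $d$, such that $\adeg\wh s_\lambda(\ov E(t))<0$ for every
$t\in\R$.
\end{description}
\end{cor}

In dimension two we can treat all nef bundles.

\begin{theor}[arithmetic Kleiman theorem]\label{surf}
Let $r\geqslant2$ and let $\ov E$ range over the nef hermitian bundles of rank $r$ on all
arithmetic varieties of dimension $2$.
\begin{description}
\item[(i)] Let $u,v\in\R$. The inequality
$u\,\adeg\wh c_1(\ov E)^2+v\,\adeg\wh c_2(\ov E)\geqslant0$ holds for all $\ov E$ if and only if
$u\geqslant0$ and $v\geqslant0$.
\item[(ii)] For all $\ov E$, we have
$0\leqslant\adeg\wh c_2(\ov E(t_r))\leqslant\adeg\wh c_1(\ov E(t_r))^2$.
\end{description}
\end{theor}

\section{The proofs}

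The first subsection proves Theorem \ref{mono}. The second expresses the height attached to a
Schur class as a non-negative term plus an error term which depends only on a homology class.
The third evaluates the error term on Schubert varieties. The fourth deduces Theorems
\ref{ineq} and \ref{main} and Corollary \ref{rows}. The last one, which is independent of the
others, deals with surfaces.

\subsection{Degeneration under a torus}

Let $G=\prod_{i=1}^mG(r_i,N_i)$, with universal bundles $\ov S_i$ and $\ov Q_i$. Let
$T=\prod T_i$, where $T_i$ is the diagonal torus of ${\rm GL}_{N_i}$, acting on the $i$-th
factor. Put
$$
\alpha=\wh c_{j_1}(\ov Q_1)\cdots\wh c_{j_m}(\ov Q_m),\qquad d=j_1+\dots+j_m .
$$
The form $\omega(\alpha)$ is an average of currents of integration on effective cycles, so it
is positive.

\begin{lemma}\label{stable}
Let $Z\subseteq G$ be integral and horizontal of dimension $d$. If $Z(\C)$ is stable under
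$T(\C)$, then $\htt_\alpha(Z)=0$.
\end{lemma}

\begin{proof}
Let $V_i\subseteq\OO^{N_i}$ be the smallest coordinate subbundle which contains $S_i$ along
$Z$, and let $r_i'$ be the rank of $V_i/S_i$. The conditions $S_i\subseteq V_i$ define a smaller
product of Grassmannians $G'$, which contains $Z$. On $G'$, the bundle $\ov Q_i$ is the
orthogonal sum of $\ov V_i/\ov S_i$ and a trivial hermitian bundle. Thus $\alpha$ vanishes on
$G'$ as soon as $j_i>r_i'$ for some $i$. It is therefore enough to show that $\sum r_i'<d$.

At a general point $z\in Z(\C)$, the fibre $S_{i,z}$ contains a vector $v_i$ none of whose
coordinates in $V_i$ vanishes. The differential of the action of $T_i$ is a linear map
${\rm Lie}\,T_i\to{\rm Hom}(S_{i,z},Q_{i,z})$. Composed with evaluation at $v_i$, it has image
$V_{i,z}/S_{i,z}$. Hence the $T$-orbit of $z$, which is the product of the $T_i$-orbits, has
dimension at least $\sum r'_i$. This orbit lies in $Z(\C)$, which has dimension $d-1$.
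\end{proof}

The next result extends the fact that the Mahler measure of a polynomial is at least that of
its leading term.

\begin{prop}\label{effective}
We have $\htt_\alpha(Z)\geqslant0$ for every effective cycle $Z$ of dimension $d$ on $G$.
\end{prop}

\begin{proof}
We may assume that $Z$ is integral. If it lies in a closed fibre, the claim follows from (ht-2)
and from the positivity of Chern monomials of globally generated bundles over a field
\cite[Ex.~12.1.7]{Fu}. So let $Z$ be horizontal.

Let $\Gm\subseteq T$ be one of the coordinate subtori, with coordinate $\tau$. Let
$W\subseteq G\times\PP^1$ be the closure of the image of $Z\times\Gm$ under
$(z,\tau)\mapsto(\tau z,\tau)$. On $W$ we have
$$
\dv(1-\tau^{-1})=Z\times\{1\}-Z_0\times\{0\},
$$
where $Z_0$ is an effective cycle. By (ht-3),
$$
\htt_\alpha(Z)-\htt_\alpha(Z_0)=\int_{\C^*}\log|1-\tau^{-1}|\ d\mu(\tau),
$$
where $\mu$ is the direct image of the positive measure $\omega(\alpha)|_{W(\C)}$. The unit
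circle, acting diagonally on $G(\C)\times\PP^1(\C)$, preserves $W(\C)$ and $\omega(\alpha)$. So
$\mu$ is invariant under rotations. The mean of $\log|1-\tau^{-1}|$ on a circle centred at $0$
is non-negative by Jensen's formula. Hence $\htt_\alpha(Z)\geqslant\htt_\alpha(Z_0)$.

The horizontal components of $Z_0$ are stable under the chosen $\Gm$. They are also stable
under every subtorus of $T$ which preserves $Z$, because $T$ is commutative and tori are
connected. We discard the other components, whose heights are non-negative, and repeat the
construction with each coordinate subtorus in turn. In the end, $\htt_\alpha(Z)$ is bounded
below by the height of a horizontal cycle with $T$-stable components. That height is zero by
Lemma \ref{stable}.
\end{proof}

Theorem \ref{mono} follows from (ht-1), applied to the morphism $X\to G$ which classifies the
bundles $\ov E_i$.

We shall also need the value of a top Chern class. Let $0<q<M$, and let $F$ be the bundle of
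lines in $S$ over $G(q,M)$. It comes with two smooth morphisms
$$
G(q,M)\xleftarrow{\ \pi\ }F\xrightarrow{\ \pi'\ }\PP^{M-1}=G(M-1,M).
$$
Let $Z$ be an effective horizontal cycle of dimension $q$ on $G(q,M)$. Then $\pi'_*\pi^*Z$ is an
effective horizontal divisor, possibly zero. It is the divisor of a primitive homogeneous
polynomial $\Phi_Z\in\Z[z_0,\dots,z_{M-1}]$. Since $c(Q)=c(S)^{-1}$, we have
\begin{equation}\label{degree}
\deg\Phi_Z=\int_{Z(\C)}c_{q-1}(Q).
\end{equation}
We write $\mathbf E$ for the expectation with respect to the standard complex Gaussian measure
on $\C^M$.

\begin{lemma}\label{mahler}
We have
$\ \htt_{\wh c_q(\ov Q)}(Z)=\mathbf E\log|\Phi_Z|-(\deg\Phi_Z)\,\mathbf E\log|z_0|$.
\end{lemma}

\begin{proof}
Let $\beta$ be the top arithmetic Chern class of the universal quotient bundle on $\PP^{M-1}$,
and put
$$
\varepsilon=\wh c_q(\ov Q)-\pi_*\pi'^*\beta .
$$
If $L\subseteq\pi^*S$ is the universal line, the algebraic class underlying $\pi_*\pi'^*\beta$
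is $\pi_*c_{\rm top}(\pi^*S/L)\cdot c_q(Q)=c_q(Q)$. So $\varepsilon=a(\eta)$ for some form
$\eta$. The form $\omega(\varepsilon)$ is invariant and exact, hence zero. By the
$\partial\ov\partial$-lemma we may take $\eta$ to be closed. Thus $\htt_\varepsilon(Z)$ depends
only on the homology class of $Z(\C)$.

If $Z$ is a Schubert variety, then both $Z$ and $\pi'_*\pi^*Z$ are stable under the torus, so
$\htt_\varepsilon(Z)=0$ by (ht-1) and Lemma \ref{stable}. Hence $\htt_\varepsilon$ vanishes
identically. In other words, $\htt_{\wh c_q(\ov Q)}(Z)=\htt_\beta(\dv\Phi_Z)$ for all $Z$.

Now apply (ht-3) to the rational function $\Phi_Z/z_0^{\deg\Phi_Z}$. We have
$\htt_\beta(\dv z_0)=0$ by Lemma \ref{stable}. Moreover $\omega(\beta)$ is the invariant
probability measure on $\PP^{M-1}(\C)$, which is the image of the Gaussian measure. This gives
the formula.
\end{proof}

\subsection{The error term}

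Fix an $r$-set $I$ of weight $d\geqslant1$ and an integer $n>\max I$. Put $b=n-r\geqslant1$;
complements are taken in $\{0,\dots,n-1\}$. Let $\ov R$ be the universal quotient bundle on
$G(b,n)$. The Schubert variety $X_{I^c}\subseteq G(b,n)$ has dimension $rb-d+1$.

For a horizontal cycle $Z$ of dimension $d$ on some $G(r,N)$, we define
$$
\Psi(Z)=\htt_{\wh c_{rb}(\ov Q\boxtimes\ov R)}(Z\times X_{I^c}),
\qquad
\delta(Z)=\htt_{\wh s_I(\ov Q)}(Z)-\Psi(Z).
$$
We may and shall assume that $N\geqslant n$. The bundle $\ov Q\boxtimes\ov R$ is a metric
quotient of $\ov\OO^N\otimes\ov\OO^n$, so it is classified by a morphism
$$
\varphi:G(r,N)\times G(b,n)\to G(rb,Nn).
$$
Proposition \ref{effective} therefore shows that
\begin{equation}\label{psipos}
\Psi(Z)\geqslant0\qquad\text{if $Z$ is effective.}
\end{equation}

\begin{lemma}\label{error}
The error term $\delta(Z)$ depends only on the homology class of $Z(\C)$. More precisely,
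$$
\delta(Z)=-\sum_K\htt_{\wh s_{K^c}(\ov R)}(X_{I^c})\int_{Z(\C)}s_K(Q),
$$
where $K$ runs over the $r$-sets of weight $d-1$ contained in $\{0,\dots,n-1\}$.
\end{lemma}

\begin{proof}
Expand $\wh c_{rb}(\ov Q\boxtimes\ov R)$ by (\ref{cauchy}) and apply (ht-4). Only the sets of
weight $d$ or $d-1$ contribute. For a set $J$ of weight $d$, the integral of $s_{J^c}(R)$ on
$X_{I^c}(\C)$ is $1$ if $J=I$ and $0$ otherwise. These sets therefore contribute
$\htt_{\wh s_I(\ov Q)}(Z)$ to $\Psi(Z)$. The sets of weight $d-1$ give the stated sum.
\end{proof}

\subsection{The case of Schubert varieties}

We keep the notation of the last subsection. Let $K$ be any $r$-set of weight $d-1$, not
necessarily contained in $\{0,\dots,n-1\}$. We compute the two terms of $\delta(X_K)$ in turn.

\begin{lemma}\label{psi}
We have $\Psi(X_K)=\rho(I,K)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{mahler} to the cycle $\varphi_*(X_K\times X_{I^c})$. Let $\Phi$ be the
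associated polynomial. Its variables are the coefficients of a tensor
$z=\sum z_{ij}\,e_i\otimes e_j$.

The polynomial giving $c_{rb-1}(Q\boxtimes R)$ is obtained by applying $\partial$, in the
variables $x_i$, to (\ref{cauchy}). By (\ref{der}) and (\ref{degree}), the degree of $\Phi$ is
$\ell$ if $K=I_\ell$, and it is $0$ if $K$ is not a predecessor of $I$. In the second case
$\Phi=\pm1$ and $\Psi(X_K)=0$.

Suppose that $K=I_\ell$. Let $z$ be a complex zero of $\Phi$. Then $z$ maps to $0$ in
$Q\otimes R$ for some $Q\in X_K(\C)$ and $R\in X_{I^c}(\C)$. Let $Q'$ and $R'$ be the quotients
of $Q$ and $R$ by the images of the vectors $e_m$ with $m\geqslant\ell$. Both are quotients of
$\C^\ell$. The definition of the Schubert varieties gives
$$
\dim Q'+\dim R'\geqslant\#\{i\in I_\ell:i<\ell\}+\#\{i\in I^c:i<\ell\}=\ell+1 .
$$
The subspaces $Q'^\vee$ and $R'^\vee$ of $(\C^\ell)^\vee$ are orthogonal for the bilinear form
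with matrix $(z_{ij})_{i,j<\ell}$. So this form is degenerate. The polynomial
$\det(z_{ij})_{i,j<\ell}$ is irreducible of degree $\ell$, hence it equals $\pm\Phi$.

By Gram--Schmidt orthogonalisation, $|\det|$ is distributed as the product of the norms of
standard Gaussian vectors in $\C^1,\dots,\C^\ell$. For such a vector $w$ in $\C^j$, we have
$$
\mathbf E\log\|w\|^2=\Gamma'(j)/\Gamma(j)=\Gamma'(1)+H_{j-1}.
$$
Lemma \ref{mahler} now gives $\Psi(X_K)=\frac12(H_0+\dots+H_{\ell-1})$.
\end{proof}

\begin{prop}\label{schubert}
We have $\htt_{\wh s_I(\ov Q)}(X_K)=\gamma(I,K)$.
\end{prop}

\begin{proof}
Write $g(I,K)$ for the left-hand side. By Lemmas \ref{error} and \ref{psi}, for every
$n>\max I$,
\begin{equation}\label{key}
g(I,K)=
\begin{cases}
\rho(I,K)-g(K^c,I^c)&\text{if }\max K<n,\\
\rho(I,K)&\text{if }\max K\geqslant n .
\end{cases}
\end{equation}
We argue by induction on $r$ and distinguish three cases.

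{\it First case: $\max K>\max I$.} Take $n=\max I+1$ in (\ref{key}). We obtain
$g(I,K)=\rho(I,K)=0$, and $\gamma(I,K)=0$ by definition.

{\it Second case: $\max K=\max I$.} Then $r\geqslant2$, since $K\neq I$. Call this common
maximum $n-1$, and remove it from $I$ and $K$ to obtain $I'$ and $K'$. The complements of $I'$
and $K'$ in $\{0,\dots,n-2\}$ are $I^c$ and $K^c$. Also $\rho(I',K')=\rho(I,K)$ and
$\gamma(I',K')=\gamma(I,K)$. Applying (\ref{key}) to both pairs gives $g(I,K)=g(I',K')$, and we
conclude by induction.

{\it Third case: $\max K<\max I$.} Write $I=\{\ell>k_2>\dots>k_r\}$. We may view $X_K$ inside
$G(r,\ell)$, where $S$ has rank $\ell-r$. The product of two classes $a(\eta)$ with $\eta$
closed is zero. So exponentiating (\ref{tam}) gives the identity of power series
$$
\sum_j\wh h_j(\ov Q)\,w^j=
\Big(\sum_j(-1)^j\,\wh c_j(\ov S)\,w^j\Big)
\Big(1+\sum_{i\geqslant1}a\big(H_i\,p_i(\ov Q)\big)\,w^{i+1}\Big).
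$$
The forms $(-1)^jc_j(\ov S)$ and $h_j(\ov Q)$ are equal. Hence, for $j>\ell-r$,
$$
\wh h_j(\ov Q)=a\Big(\sum_{i\geqslant1}H_i\,p_i(\ov Q)\,h_{j-1-i}(\ov Q)\Big).
$$
This applies to every entry in the first row of the determinant which defines $s_I$. Expanding
along that row and using (\ref{mn}), we find that $\wh s_I(\ov Q)=a(\theta(\ov Q))$, where
\begin{align*}
\theta&=\sum_{i=1}^{\ell-1}H_i\,p_i\cdot s(\ell-1-i,k_2,\dots,k_r)\\
&=\sum_{i=1}^{\ell-1}H_i\Big(s(\ell-1,k_2,\dots,k_r)
+\sum_{j=2}^r s(\ell-1-i,k_2,\dots,k_j+i,\dots,k_r)\Big).
\end{align*}
By (ht-2), $2g(I,K)$ is the coefficient of $s_K$ in $\theta$.

Suppose that $I\smallsetminus K=\{\ell\}$, so that $K=I_\ell$. The first term in the bracket
contributes $\sum_{i<\ell}H_i$. For each $j\geqslant2$, the term with $i=\ell-1-k_j$ contributes
$-H_{\ell-1-k_j}$. The total is $2\gamma(I,K)$.

Suppose that $I\smallsetminus K=\{m,\ell\}$ and $K\smallsetminus I=\{k'<k\}$. Then
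$k+k'=\ell+m-1$ and $k<\ell$, so $m<k'$. Only the index $j$ with $k_j=m$ contributes. It does so
for $i=k'-m$, with sign $(-1)^e$, and for $i=k-m$, with the opposite sign. The total is again
$2\gamma(I,K)$.

If $I\smallsetminus K$ has more than two elements, the coefficient is zero, and so is
$\gamma(I,K)$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $f:X\to G(r,N)$ classify $\ov E$, and put $Z=f_*X$. The homology class of $Z(\C)$ is
$\sum_K\big(\int_{X(\C)}s_K(E)\big)[X_K(\C)]$. By Lemma \ref{psi} and Proposition
\ref{schubert}, we have $\delta(X_K)=\gamma(I,K)-\rho(I,K)$. Lemma \ref{error} then gives
$$
\adeg\wh s_I(\ov E)=\Psi(Z)+\sum_K\big(\gamma(I,K)-\rho(I,K)\big)\int_{X(\C)}s_K(E),
$$
and we conclude by (\ref{psipos}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\gamma_K=\sum_Ia_I\gamma(I,K)$ and $\rho_K=\sum_Ia_I\rho(I,K)$, and write
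$\partial P=\sum_K u_Ks_K$.

We first show that the conditions are sufficient. Suppose that all $a_I$ are non-negative.
Theorem \ref{ineq} and (\ref{twist}) give
\begin{equation}\label{sum}
\adeg\wh P(\ov E(t))\geqslant\sum_K(\gamma_K-\rho_K+t\,u_K)\int_{X(\C)}s_K(E).
\end{equation}
The integrals are non-negative. Each of them is at most $\int_{X(\C)}c_1(E)^{d-1}$, because
$c_1^{d-1}$ is a combination of all the $s_K$ with positive integer coefficients. Taking $t=0$
proves the bound in (i).

If $K$ is a predecessor of some $I$ with $a_I\neq0$, then $u_K>0$ by (\ref{der}). Otherwise
$u_K=\rho_K=0$. So, under the conditions of (ii), all the coefficients in (\ref{sum}) are
non-negative for large $t$.

We now show that the conditions are necessary. Let $Z\subseteq G(r,N)$ be integral and
horizontal of dimension $d$. By \cite{dJ}, it is the image of an arithmetic variety under a
generically finite morphism. By (ht-1), either inequality of the theorem therefore implies the
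corresponding inequality for the heights of all effective horizontal cycles.

Fix $I$ and a predecessor $I_\ell$. Let $\sigma_0$ and $\sigma_1$ be the Pl\"ucker coordinates
indexed by $I$ and $I_\ell$. For $\nu\geqslant1$, let $Z_\nu$ be the divisor of
$\nu\sigma_0+\sigma_1$ on $X_I$. The function $\sigma_1/\sigma_0$ is, up to sign, a coordinate on
the open cell, so $Z_\nu$ is horizontal. Its homology class does not depend on $\nu$. For fixed
$t$, property (ht-3) gives
$$
\htt_{\wh P(\ov Q(t))}(Z_\nu)
={\rm const}+\int_{X_I(\C)}\log\|\nu\sigma_0+\sigma_1\|\,P(\ov Q)
=a_I\log\nu+O(1)
$$
as $\nu\to\infty$. Either inequality bounds the left-hand side from below, so $a_I\geqslant0$.

Finally, let $K$ be as in (ii). Then $u_K=0$, so Proposition \ref{schubert} shows that
\begin{equation}\label{onXK}
\htt_{\wh P(\ov Q(t))}(X_K)=\gamma_K\qquad\text{for every }t.
\end{equation}
The inequality in (ii) thus forces $\gamma_K\geqslant0$.
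\end{proof}

\begin{proof}[Proof of Corollary \ref{rows}]
Let $I$ and $m_1<\dots<m_b$ be as in (\ref{holes}).

(i) We check that all the coefficients in (\ref{sum}) are non-negative for $P=s_I$ and $t=t_r$.

Suppose that $K$ is not a predecessor of $I$ and that $\gamma(I,K)\neq0$. Then $b=2$, $k'=m_1$ and
$k=m_2$. All the integers strictly between $m$ and $k'$, or strictly between $k$ and $\ell$,
belong to $I$. Since $\ell-k=k'-m+1$, their number $e=2(k'-m)-1$ is odd. Hence $\gamma(I,K)>0$.

For $K=I_\ell$, we have to show that
$$
\sum_{m\in I,\ m<\ell}H_{\ell-1-m}\leqslant\ell\,(H_r-1).
$$
If $\ell\leqslant r$, the left-hand side is at most $\sum_{j<\ell}H_j=\ell(H_\ell-1)$, which
suffices. If $\ell\geqslant r$, it has at most $r-1$ terms, so it is at most
$H_{\ell-r+1}+\dots+H_{\ell-1}$. This sum equals $r(H_r-1)$ for $\ell=r$. When $\ell$ is replaced
with $\ell+1$, it increases by $H_\ell-H_{\ell-r+1}\leqslant H_r-1$. The claim follows.

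(ii) Put
$$
m=r-\lambda_1-\lambda_{b-1},\qquad k'=m_1,\qquad k=m_{b-1},\qquad\ell=r+b-1 .
$$
Then $0\leqslant m<k'<k<\ell$ and $k+k'=\ell+m-1$. Let $K$ be obtained from $I$ by replacing
$m,\ell$ with $k',k$. There are $\lambda_{b-1}-1$ elements of $I$ strictly between $m$ and $k'$.
There are as many strictly between $k$ and $\ell$, because $m_b$ is missing. So $e$ is even and
$\gamma(I,K)<0$. By (\ref{onXK}), the pull-back of $\ov Q$ to a regular alteration of $X_K$ has
the required property.
\end{proof}

For $r=2$ and $\lambda=(1,1,1)$, this construction gives $I=\{0,4\}$, $K=\{1,2\}$ and
$\gamma(I,K)=\frac12(H_1-H_2)=-\frac14$. This is the example of the introduction.

\subsection{Arithmetic surfaces}

We now prove Theorem \ref{surf}. Let $X$ be an arithmetic variety of dimension $2$. We omit the
symbol $\adeg$. Put $F=a(2)$, so that $F^2=0$ and $F\cdot\wh c_1(\ov L)=\int_{X(\C)}c_1(L)$. The
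class $F$ is the first Chern class of a nef line bundle. We shall use four known results. Recall
that $p_2=c_1^2-2c_2$.

\begin{description}
\item[(A)] On any arithmetic variety, a top intersection number of nef hermitian line bundles is
non-negative (\cite{Zh}; see \cite[Prop.~2.3]{Mo3}).

\item[(B)] If $M$ is a real combination of first Chern classes on $X$ and $M\cdot F=0$, then
$M^2\leqslant0$ (the Hodge index theorem \cite{Fa1,Hr,Mo2}). In particular the intersection form
has no positive definite plane. Hence $M^2\leqslant(M\cdot A)^2/A^2$ for any two such
combinations $M$ and $A$ with $A^2>0$.

\item[(C)] If $\ov V$ is a hermitian bundle of rank $s$ on $X$ whose generic fibre is semistable,
then $\wh p_2(\ov V)\leqslant\wh c_1(\ov V)^2/s$ (the arithmetic Bogomolov inequality
\cite{Mo1}).

\item[(D)] Let $0\to\ov V'\to\ov V\to\ov V''\to0$ be an exact sequence of bundles on $X$, with
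the induced metrics. Then $\wh c_1$ is additive, and
$\wh c_2(\ov V)-\wh c_2(\ov V'\oplus\ov V'')$ is a positive constant times the squared $L^2$-norm
of the second fundamental form (\cite[10.1]{De}; see \cite[Cor.~1]{Ta}). In particular
$\wh p_2(\ov V)\leqslant\wh p_2(\ov V')+\wh p_2(\ov V'')$.
\end{description}

\begin{prop}\label{ctwo}
If $\ov E$ is nef, then $\wh c_1(\ov E)^2\geqslant0$ and $\wh c_2(\ov E)\geqslant0$.
\end{prop}

\begin{proof}
The determinant of every quotient bundle of $\ov E$ is nef. Put $D=\wh c_1(\ov E)$. Then
$D^2\geqslant0$ and $D\cdot F\geqslant0$ by (A). It remains to show that
$\wh p_2(\ov E)\leqslant D^2$.

If $D\cdot F=0$, the generic fibre of $E$ has degree zero and no quotient of negative degree. It is
then semistable, and (C) applies. So suppose that $D\cdot F>0$. For $t>0$, the class $A_t=D+tF$ is
nef and $A_t^2>0$.

Blowing up closed points of $X$ preserves the hypothesis and the Chern numbers. We may therefore
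assume that the Harder--Narasimhan filtration of the generic fibre extends to a filtration
$0=E_0\subset\dots\subset E_m=E$ by subbundles. Give $E_i/E_{i-1}$ the induced metric, let $r_i$ be
its rank and put $\mu_i=\wh c_1(\ov{E_i/E_{i-1}})/r_i$. By (C) and (D),
\begin{equation}\label{filt}
\mu_1\cdot F>\dots>\mu_m\cdot F
\qquad\text{and}\qquad
\wh p_2(\ov E)\leqslant\sum_ir_i\,\mu_i^2 .
\end{equation}

Fix $t>0$. Suppose that $\mu_i\cdot A_t<\mu_{i+1}\cdot A_t$ for some $i$. Then $\mu_i-\mu_{i+1}$ is
orthogonal to $A_{t'}$ for some $t'>t$, so its square is non-positive by (B). Remove $E_i$ from the
filtration. The classes $\mu_i$ and $\mu_{i+1}$ are replaced with their weighted mean $\mu$, and
$$
r_i\mu_i^2+r_{i+1}\mu_{i+1}^2
=(r_i+r_{i+1})\mu^2+\frac{r_ir_{i+1}}{r_i+r_{i+1}}(\mu_i-\mu_{i+1})^2
\leqslant(r_i+r_{i+1})\mu^2 .
$$
So the shorter filtration still satisfies (\ref{filt}).

After finitely many steps, we have in addition $\mu_1\cdot A_t\geqslant\dots\geqslant\mu_m\cdot A_t$.
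The last graded piece is a quotient of $\ov E$, so $\mu_m\cdot A_t\geqslant0$ by (A). Thus all the
numbers $\mu_i\cdot A_t$ are non-negative, and (B) gives
$$
\wh p_2(\ov E)\leqslant\sum_ir_i\frac{(\mu_i\cdot A_t)^2}{A_t^2}
\leqslant\frac{(D\cdot A_t)^2}{A_t^2}
=\frac{(D^2+t\,D\cdot F)^2}{D^2+2t\,D\cdot F}
\leqslant D^2+t\,D\cdot F .
$$
We conclude by letting $t$ tend to $0$.
\end{proof}

\begin{prop}\label{example}
For every $r\geqslant2$, there is a nef hermitian bundle $\ov E$ of rank $r$ on an arithmetic
surface such that $\wh c_1(\ov E)^2=0$ and $\wh c_2(\ov E)>0$.
\end{prop}

\begin{proof}
Let $X$ be an elliptic curve over the ring of integers of a number field, with good reduction
everywhere. Let $\ov L$ be a symmetric, relatively ample line bundle, rigidified along the origin
and endowed with its canonical metric. Its curvature is positive. Its degrees on horizontal curves
are given by the N\'eron--Tate height, so it is nef. The relation
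$[2]^*\ov L\simeq\ov L^{\otimes4}$ shows that $\wh c_1(\ov L)^2=0$.

Let $f$ be a real smooth function on $X(\C)$, invariant under conjugation and not locally constant.
Let $\ov V$ be the bundle $\OO_X^r$ with the metric
$$
\|v\|^2=|v_1+\epsilon fv_2|^2+|v_2|^2+\dots+|v_r|^2 ,\qquad\epsilon>0.
$$
With the induced metrics, it is an extension of $\ov\OO^{r-1}$ by $\ov\OO$, and its second
fundamental form is not zero. By (D), $\wh c_1(\ov V)=0$ and $\wh c_2(\ov V)>0$. So
$\ov E=\ov L\otimes\ov V$ has the required Chern numbers.

For small $\epsilon$, the curvature of $\ov E$ is positive. Let $\ov W$ be a quotient of the
pull-back of $\ov E$ to a curve, and let $\ov W'$ be the saturation in $\ov W$ of the image of the
subbundle $\ov L$. The map $\ov L\to\ov W'$ does not increase norms, so $\ov W'$ has non-negative
degree. The bundle $\ov W/\ov W'$ is a quotient of $\ov L\otimes\ov\OO^{r-1}$, so it has
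non-negative degree as well. Hence $\ov E$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
(i) The conditions are sufficient by Proposition \ref{ctwo}. Proposition \ref{example} shows that
$v\geqslant0$ is necessary. The spanned bundle $\ov Q\oplus\ov\OO^{r-1}$ on $\PP^1_\Z$ has
$\wh c_1^{\,2}=\frac12$ and $\wh c_2=0$, so $u\geqslant0$ is necessary.

(ii) The bundle $\ov E(t_r)$ is nef, which gives the first inequality. Let $\xi$ be the first
arithmetic Chern class of the universal quotient line bundle on $\PP(E)$, with the metric induced by
$\ov E$. By Mourougane's computation of the arithmetic Segre classes \cite{Mou},
$$
\xi^{r+1}=\wh c_1(\ov E)^2-\wh c_2(\ov E)+\kappa_r\int_{X(\C)}c_1(E),
$$
where $\kappa_r$ depends only on $r$. For $\ov Q\oplus\ov\OO^{r-1}$ on $\PP^1_\Z$, the left-hand
side is the height $\frac12(H_1+\dots+H_r)$ of $\PP^r_\Z$. Hence $\kappa_r=(r+1)t_r$.

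Since $\partial(c_1^2-c_2)=(r+1)c_1$, formula (\ref{twist}) now gives
$$
\wh c_1(\ov E(t_r))^2-\wh c_2(\ov E(t_r))=\xi^{r+1}.
$$
The universal line bundle is nef because $\ov E$ is, so $\xi^{r+1}\geqslant0$ by (A).
\end{proof}

\end{document}
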